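\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Proper self-maps of singular Stein domains]{Proper self-maps of singular Stein domains with smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{abstract}
Consider a smoothly bounded pseudoconvex domain in a normal Stein space, containing a singularity which is not a finite image of a smooth germ. We show that its proper holomorphic self-maps which are smooth up to the boundary are automorphisms, except for dilations of finite quotients of cones over abelian varieties.
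\end{abstract}

\maketitle

\section{Introduction}

All domains in this article have complex dimension $n\geq 2$, and smooth means $C^\infty$. Alexander \cite{al2} proved that a proper holomorphic self-map of the ball is an automorphism. This led to the following conjecture:

\begin{conj}\label{conj}
A proper holomorphic self-map of a smoothly bounded pseudoconvex domain in $\C^n$ is an automorphism.
\end{conj}

Pinchuk proved it for strictly pseudoconvex domains (see the survey \cite{pss}), and Bedford and Bell \cite{bb} for real analytic boundaries. For domains with circular symmetry, see \cite{cps}, \cite{op1} and \cite{ja}. Opshtein \cite{op1}, \cite{op2} studied the problem through the dynamics of the map on the boundary. The difficulty comes from the weakly pseudoconvex points, where the map may branch and where the boundary can be very degenerate.

The statement becomes false if the domain is allowed a singular point. The dilations of the Heisenberg group give non-invertible proper self-maps of neighbourhoods of the vertex in cones over abelian varieties. These cones also underlie Latt\`es maps, see \cite{bl}. In this article we study the resulting classification problem:

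\begin{ques}\label{ques}
Which smoothly bounded pseudoconvex domains in normal Stein spaces have a non-invertible proper holomorphic self-map?
\end{ques}

The local theory leaves many candidates. By Wahl \cite{wahl}, Favre \cite{favre}, and Boucksom, de Fernex and Favre \cite{bdff}, a $\mathbb{Q}$-Gorenstein isolated singularity with a non-invertible finite endomorphism is log canonical. See also \cite{bh} and \cite{zhang}. But toric singularities, cusps, and cones over varieties with polarized endomorphisms all provide examples, and such endomorphisms are often ramified. We show that a smooth boundary is much more restrictive:

\begin{thm}[Theorems \ref{non-escaping} and \ref{singular}]\label{main}
Let $\Omega$ be a smoothly bounded pseudoconvex domain in a normal Stein space. Let $f:\Omega\to\Omega$ be a proper holomorphic map which is smooth up to the boundary. Assume one of the following:
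\begin{enumerate}[(i)]
\item some germ $(\Omega,x)$ is not the image of $(\C^n,0)$ under a finite holomorphic map;
\item some orbit of $f$ does not tend to the boundary.
\end{enumerate}
Then either $f$ is an automorphism, or $\Omega$ is biholomorphic to a Heisenberg cone and $f$ is a dilation of it (see Definition \ref{cone}).
\end{thm}

Condition (i) depends only on $\Omega$. It holds as soon as one singularity fails to be log terminal or analytically $\mathbb{Q}$-factorial. For surfaces it means that some singularity is not a quotient singularity. We assume neither finite type nor any symmetry of the boundary, and $\Omega$ need not be $\mathbb{Q}$-Gorenstein. Our argument does not treat the case where both (i) and (ii) fail, and in particular it does not settle Conjecture \ref{conj} itself.

The proof has three steps. In Section \ref{s-exp} we treat maps which expand the normal direction at every boundary point. There we combine Opshtein's lifting of complex tangential paths \cite{op2}, J\"oricke's global minimality argument \cite{jo}, and Shub's method for expanding maps \cite{shub}. In Section \ref{s-att} we use Lyapunov exponents to show that a globally attracting point forces this expansion. In Section \ref{s-gen} we produce the attracting point. For this we pull back an anticanonical section by the iterates of $f$, near a strictly pseudoconvex point which all their ramification divisors avoid.

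\section{Preliminaries}

This section fixes the notation and contains the lemmas used in the proof of Theorem \ref{main}.

\begin{defi}\label{domain}
Let $X$ be a connected normal Stein space of dimension $n\geq2$. A connected open set $\Omega\Subset X$ is a {\it smoothly bounded pseudoconvex domain} if its boundary $M$ is a smooth real hypersurface of $X_{\reg}$, the set $\Omega$ lies on one side of $M$, and the Levi form of $M$ is positive semi-definite.
\end{defi}

From now on $\Omega$ is such a domain. After shrinking $X$, we embed it as a closed subspace of $\C^N$, and we take all norms with respect to the Euclidean metric. The singular locus of $\Omega$ is compact, hence finite.

Fix a smooth function $\rho$ on $\C^N$ which is negative on $\Omega$ and restricts to a defining function of $\Omega$ near $M$. Let $H=\ker\partial\rho\subset TX|_M$ be the complex tangent bundle of $M$, and let $\ell(v)=\partial\bar\partial\rho(v,\bar v)$ be the Levi form on $H$. We write $U\subset M$ for the open set where $\ell$ is positive definite. It is non-empty, since it contains the points where $|z|^2$ is maximal on $\overline\Omega$.

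We always denote by $f:\Omega\to\Omega$ a proper holomorphic map which is smooth up to $M$. It is finite, open and surjective, and $f(M)=M$. If it is injective, then it is an automorphism by normality.

\begin{defi}\label{cone}
Let $\mathfrak S=\{(z,w)\in\C^{n-1}\times\C \mid \operatorname{Im}w>|z|^2\}$ be the Siegel model of the ball, so that $S^{2n-1}=\partial\mathfrak S\cup\{\infty\}$. The elements of $PU(n,1)$ fixing $\infty$ are the {\it similarities}
$$(z,w)\mapsto\bigl(\sqrt q\,Tz+b,\ qw+2i\sqrt q\,\langle Tz,b\rangle+i|b|^2+t\bigr),$$
where $q>0$, $T\in U(n-1)$, $b\in\C^{n-1}$ and $t\in\mathbb R$. We call $q$ the {\it ratio}. The similarities with $q=1$ and $T=\mathrm{Id}$ form the Heisenberg group.

Let $\Gamma$ be a discrete group of similarities of ratio one which acts freely and cocompactly on $\partial\mathfrak S$. The associated {\it Heisenberg cone} is the normal Stein space $\Omega_\Gamma=(\mathfrak S/\Gamma)\cup\{o\}$ described in Remark \ref{cone-rem}. A {\it dilation} of $\Omega_\Gamma$ is the self-map induced by a similarity $A$ of ratio $q>1$ with $A\Gamma A^{-1}\subset\Gamma$.
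\end{defi}

\begin{rem}\label{cone-rem}
By Auslander \cite{au}, the intersection $\Gamma_0$ of $\Gamma$ with the Heisenberg group is a lattice, of finite index in $\Gamma$. Let $w\mapsto w+c$, with $c>0$, generate its centre. The map $(z,w)\mapsto(z,e^{2\pi iw/c})$ identifies $\mathfrak S/\Gamma_0$ with the punctured unit disc bundle of a negative line bundle on an abelian variety. We obtain $\Omega_\Gamma$ by adding the zero section, contracting it, and dividing by $\Gamma/\Gamma_0$.

A power of $dz_1\wedge\dots\wedge dz_{n-1}\wedge dw$ is $\Gamma$-invariant, and this form has a logarithmic pole along the zero section. So the vertex $o$ is log canonical and not log terminal.

A dilation is proper, is smooth up to the boundary, fixes $o$, and has degree $q^n$. For example, $(z,w)\mapsto(2z,4w)$ gives a dilation for the lattice defined by $b\in\mathbb Z[i]^{n-1}$ and $t\in\mathbb Z$. Thus the exceptions in Theorem \ref{main} do occur.
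\end{rem}

The next lemma is the construction of Diederich and Forn\ae ss \cite{df}, in the form given by Range \cite{range}. For plurisubharmonic functions on normal spaces, see \cite{de}.

\begin{lem}\label{df}
Put $u=-\log(-\rho)$.
\begin{enumerate}[(i)]
\item For every $\ep>0$ there is $C_\ep>0$ such that on $\Omega_{\reg}$ we have
\begin{equation}\label{oka}
\partial\bar\partial u(v,\bar v)\geq(1-\ep)|\partial u(v)|^2-C_\ep|v|^2 .
\end{equation}
\item There is a continuous function $\psi$ on $\overline\Omega$ which vanishes on $M$ and is negative and plurisubharmonic on $\Omega$.
\item Near each $a\in M$ there is a plurisubharmonic function on $\Omega$ comparable to $-(-\rho)^{2/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\ell\geq0$ on $M$, we have
$$\partial\bar\partial\rho(v,\bar v)\geq-C|v||\partial\rho(v)|-C|\rho||v|^2$$
near $M$, and hence on $\Omega_{\reg}$ after increasing $C$. Now (i) follows from the identity $\partial\bar\partial u(v,\bar v)=|\partial u(v)|^2+\partial\bar\partial\rho(v,\bar v)/|\rho|$.

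Take $\ep=1/10$ and $A=C_\ep+1$. By (i), the function $-\exp(-\eta(u+A|z-a|^2))$ is plurisubharmonic wherever
$$\tfrac9{10}|\partial u(v)|^2+|v|^2\geq\eta\bigl(\tfrac{11}{10}|\partial u(v)|^2+11A^2|z-a|^2|v|^2\bigr).$$
This holds everywhere for small $\eta>0$, and it holds near $a$ for $\eta=2/3$.
\end{proof}

\begin{rem}\label{hartogs}
The function $-\log(-\psi)+|z|^2$ is a strictly plurisubharmonic exhaustion, so $\Omega$ is Stein. As $\Omega$ is normal and $n\geq2$, we have $H^1_c(\Omega,\mathcal O)=0$ (see \cite[Chapter I]{bs}). Thus a function holomorphic outside a compact subset of $\Omega$ agrees near $M$ with a unique element of $\mathcal O(\Omega)$. Applying this to locally constant functions, we see that $M$ is connected.
\end{rem}

Near $M$ we write $\rho\circ f=\lambda\rho$ with $\lambda$ smooth. On $M$ we put $\lambda_k=\prod_{j<k}\lambda\circ f^j$. Differentiating $\rho\circ f^k$ gives
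\begin{equation}\label{levi}
\partial\rho\circ df^k=\lambda_k\,\partial\rho\quad\text{on }TX|_M,\qquad \ell\circ df^k=\lambda_k\,\ell\quad\text{on }H.
\end{equation}

\begin{lem}[{cf.~\cite{fornaess}}]\label{hopf}
We have $\lambda>0$ on $M$. The differential $df^k$ is invertible at each point of $U$, and $f^k(U)\subset U$. On each compact subset of $U$ we have
\begin{equation}\label{jac}
|\det df^k|\geq c\,\lambda_k^{(n+1)/2},
\end{equation}
where $c>0$ does not depend on $k$.
\end{lem}

\begin{proof}
Let $x\in M$. Compose $f$ with the function of Lemma \ref{df} (iii) at $a=f(x)$. By the Hopf lemma, $(-\rho\circ f)^{2/3}\geq ct$ at distance $t$ on the inner normal at $x$. If $\lambda(x)=0$, then $\rho\circ f=O(t^2)$ there, which is impossible.

Over a compact subset of $U$, (\ref{levi}) gives $|df^kv|^2\geq c\,\lambda_k|v|^2$ for $v\in H$. The map induced on $TX/H$ is multiplication by $\lambda_k$ in the trivialization $\partial\rho$. This proves (\ref{jac}) and the invertibility. Then (\ref{levi}) shows that $f^k(U)\subset U$.
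\end{proof}

Finally we record a standard consequence of the ergodic theorems.

\begin{lem}\label{tempered}
Let $\mu$ be an ergodic $f$-invariant probability measure on $M$, and let $E$ be $TX|_M$ or $H$. Let $\chi_E\in[-\infty,\infty)$ be the almost sure limit of $\frac1m\log\|df^m|_E\|$. Let $b\geq\chi_E$ be real and $\ep>0$. Then for almost every $x$ and all large $m$,
$$\|df^{j-i}|_{E_{f^i(x)}}\|\leq e^{b(j-i)+\ep m}\qquad(0\leq i\leq j\leq m).$$
\end{lem}

\begin{proof}
By Kingman's theorem there are an integer $s\geq1$ and a continuous function $a\geq\frac1s\log\|df^s|_E\|$ with $\int a\,d\mu<b+\ep/2$. Cut an orbit into blocks of length $s$, and average over the $s$ possible starting positions. This gives
$$\log\|df^l|_{E_y}\|\leq C+\sum_{t<l}a(f^t(y))$$
for all $y$ and $l$. By Birkhoff's theorem, $\sum_{i\leq t<j}a(f^t(x))=(j-i)\int a\,d\mu+o(m)$ uniformly for $0\leq i\leq j\leq m$.
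\end{proof}

\section{Expanding case}\label{s-exp}

In this section we prove the conclusion of Theorem \ref{main} under the assumption
\begin{equation}\label{expanding}
\lambda_k\geq4\ \text{ on $M$ for some $k\geq1$.}
\end{equation}
A piecewise smooth path $\gamma$ in $M$ is {\it horizontal} if it is tangent to $H$. Its {\it Levi length} is $\int\ell(\gamma')^{1/2}$.

\begin{lem}[{cf.~\cite{jo}}]\label{diameter}
There is $R>0$ such that any two points of $M$ are joined by a horizontal path of Levi length at most $R$.
\end{lem}

\begin{proof}
Choose finitely many smooth real vector fields on $M$ which span $H$ everywhere. By Sussmann's theorem \cite{su}, the orbits of the group generated by their flows are immersed submanifolds whose tangent spaces contain $H$. So an orbit is either open or an immersed complex manifold of dimension $n-1\geq1$.

The union of the non-open orbits is compact. If it were non-empty, then $|z|^2$ would attain a maximum on one of them, contradicting strict plurisubharmonicity. Since $M$ is connected, it is a single orbit.

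Fix $p\in M$. Let $K_s$ be the compact set of points reached from $p$ by at most $s$ of the flows, each for a time in $[-s,s]$. By Baire's theorem some $K_s$ has non-empty interior. Finitely many translates of this interior by the group cover $M$. Thus $M=K_{s'}$ for some $s'$, and the lemma follows.
\end{proof}

\begin{prop}\label{strict}
Assume (\ref{expanding}). Then $M$ is strictly pseudoconvex and $f:M\to M$ is a covering.
\end{prop}

\begin{proof}
Put $g=f^k$. Take $p\in U$ and a compact neighbourhood $B\subset U$ of $p$. There is $r_0>0$ such that every horizontal path from $p$ to $\partial B$ has Levi length at least $r_0$. Choose $j$ with $2^jr_0>R$.

Let $y\in M$, and join $g^j(p)$ to $y$ by a path $\gamma$ as in Lemma \ref{diameter}. By Lemma \ref{hopf}, the map $g^j$ is a local diffeomorphism near $B$. So we can start to lift $\gamma$ from $p$. By (\ref{levi}), as long as the lift stays in $B$, it is horizontal and has Levi length at most $2^{-j}R<r_0$. Hence it never reaches $\partial B$, and all of $\gamma$ lifts. Therefore $y\in g^j(B)\subset U$.

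Thus $U=M$, and $f|_M$ is a local diffeomorphism of a compact manifold.
\end{proof}

\begin{thm}\label{exp-thm}
Assume (\ref{expanding}). Then $\Omega$ is biholomorphic to a Heisenberg cone and $f$ is a dilation.
\end{thm}

\begin{proof}
Put $g=f^k$. By Proposition \ref{strict}, $\theta=i\partial\rho|_M$ is a contact form, and $g^*\theta=\lambda_k\theta$.

We first show that $M$ is spherical. Let $\kappa_\theta$ be the norm of the Chern--Moser tensor if $n\geq3$, and the square root of the norm of the Cartan tensor if $n=2$. This continuous function is natural under local CR diffeomorphisms and satisfies $\kappa_{h\theta}=\kappa_\theta/h$ for $h>0$. It vanishes identically if and only if $M$ is locally CR equivalent to $S^{2n-1}$ (see \cite{cm}). We have $\kappa_\theta\circ g=\kappa_\theta/\lambda_k$, and $g$ is surjective. Hence $\max\kappa_\theta\leq\frac14\max\kappa_\theta$, and $M$ is spherical.

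Smooth CR diffeomorphisms between connected open subsets of the sphere are restrictions of elements of $PU(n,1)$ by \cite{al1}. So the universal cover has a developing map $\mathrm{dev}:\widetilde M\to S^{2n-1}$ (see \cite{bus}). A lift $\tilde g$ of $g$ is a CR automorphism of $\widetilde M$, and $\mathrm{dev}\circ\tilde g=G\circ\mathrm{dev}$ for some $G\in PU(n,1)$.

The Levi length defines a complete Carnot--Carath\'eodory distance on $\widetilde M$, which $\tilde g^{-1}$ contracts by the factor $1/2$. So the maps $\tilde g^{-j}$ converge pointwise to a fixed point $a$. At $\mathrm{dev}(a)$ the map $G$ multiplies contact forms by a number $q\geq4$. Thus $G$ is loxodromic, and we may normalize so that
$$\mathrm{dev}(a)=0\in\partial\mathfrak S,\qquad G(z,w)=(\sqrt q\,Tz,qw).$$
Now $\mathrm{dev}$ maps a neighbourhood of $a$ bijectively onto a neighbourhood of $0$ in $\partial\mathfrak S$, and $\mathrm{dev}=G^j\circ\mathrm{dev}\circ\tilde g^{-j}$ for all $j$. It follows that $\mathrm{dev}$ is a diffeomorphism of $\widetilde M$ onto $\partial\mathfrak S$.

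Consequently every CR automorphism of $\widetilde M$ is a similarity. A similarity of ratio different from one has a fixed point in $\partial\mathfrak S$. So the deck group $\Gamma$ is as in Definition \ref{cone}, and $M$ is CR diffeomorphic to $\partial\Omega_\Gamma$.

By Lewy's extension theorem, this diffeomorphism extends to a biholomorphism between inner neighbourhoods of the two boundaries. By Remark \ref{hartogs}, it induces an isomorphism of $\C$-algebras $\mathcal O(\Omega)\simeq\mathcal O(\Omega_\Gamma)$. An isomorphism between the function algebras of Stein spaces is induced by a biholomorphism \cite{forster}. Thus the boundary diffeomorphism extends to $\Omega\simeq\Omega_\Gamma$.

Finally, a lift of $f|_M$ is a similarity $A$ with $A\Gamma A^{-1}\subset\Gamma$. Its ratio is $q^{1/k}>1$, since $A^k\in\Gamma G$. The corresponding dilation agrees with $f$ on $M$, hence on $\Omega$.
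\end{proof}

\section{Attracting case}\label{s-att}

In this section we assume that $f^k$ converges locally uniformly to a point $o\in\Omega$, and we prove (\ref{expanding}). First we show that orbits leave the boundary exponentially fast.

\begin{lem}\label{repel}
There are a compact set $L\subset\Omega$ and constants $C,\gamma>0$ with the following property. If none of the points $y,f(y),\dots,f^m(y)$ of $\Omega$ lies in $L$, then $|\rho(y)|\leq Ce^{-\gamma m}$.
\end{lem}

\begin{proof}
Let $B\Subset\Omega$ be an open neighbourhood of $o$. Consider the plurisubharmonic functions on $\Omega$ with values in $[-1,0]$ which equal $-1$ on $B$. The upper semi-continuous regularization of their supremum is again such a function. So the family has a largest element $h$.

We have $h\geq\max(C\psi,-1)$ for large $C$. Hence the closure $L$ of $\{h\leq-1/2\}$ is compact in $\Omega$. Moreover $h<0$ by the maximum principle, and $h\leq-c|\rho|$ by the Hopf lemma.

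Take an open set $L'$ with $L\subset L'\Subset\Omega$, and $k$ with $f^k(L')\subset B$. Put
$$h'=h\ \text{ on }L',\qquad h'=\max\bigl(h,\tfrac12h\circ f^k\bigr)\ \text{ on }\Omega\setminus L.$$
The two definitions agree on $L'\setminus L$, where $\frac12h\circ f^k=-\frac12<h$. So $h'$ belongs to the family, and $h'\leq h$. This means that $h\circ f^k\leq2h$ outside $L$. For $y$ as in the statement and $j=\lfloor m/k\rfloor$, we get
$$-1\leq h(f^{jk}(y))\leq2^jh(y)\leq-c\,2^j|\rho(y)|.$$
This proves the lemma.
\end{proof}

\begin{thm}\label{att-thm}
Suppose that $f^k$ converges locally uniformly to a point of $\Omega$. Then (\ref{expanding}) holds.
\end{thm}

\begin{proof}
Suppose not, and take $x_k\in M$ with $\lambda_k(x_k)<4$ for every $k$. A weak limit of $\frac1k\sum_{j<k}\delta_{f^j(x_k)}$ is an invariant measure for which the integral of $\log\lambda$ is non-positive. Passing to an ergodic component, we obtain an ergodic measure $\mu$ on $M$ with
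\begin{equation}\label{nonpos}
\int\log\lambda\,d\mu\leq0 .
\end{equation}
Let $\chi$ and $\chi_H$ be the exponents of $TX|_M$ and $H$ as in Lemma \ref{tempered}, and put $b=\max(\chi,0)$.

We extend $f$ to a smooth compactly supported map $F:\C^N\to\C^N$. Near $M$ we choose it to factor through the normal projection onto $X_{\reg}$. Then $\|dF^l_x\|=\|df^l_x\|$ for $x\in M$.

Fix $\beta>0$ and put $\ep=\beta/8$. Let $x\in M$ be a $\mu$-generic point, and let $B_m\subset\C^N$ be the ball of radius $e^{-(b+\beta)m}$ about $x$. We claim that for large $m$, all $y\in B_m$ and $0\leq j\leq m$,
\begin{equation}\label{shadow}
\|dF^j_y-dF^j_x\|\leq e^{bj-\beta m/2},\qquad|F^j(y)-F^j(x)|\leq2e^{(\ep-\beta)m}.
\end{equation}
By Lemma \ref{tempered}, the first inequality implies $\|dF^j_y\|\leq2e^{bj+\ep m}$ on $B_m$, and so it implies the second. We prove the first by induction on $j$. We have
$$dF^j_y-dF^j_x=\sum_{i<j}dF^{j-i-1}_{F^{i+1}(x)}\circ\bigl(dF_{F^i(y)}-dF_{F^i(x)}\bigr)\circ dF^i_y .$$
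By Lemma \ref{tempered} and the induction hypothesis, the norm of this sum is at most $Cm\,e^{bj+(3\ep-\beta)m}$. Since $3\ep-\beta<-\beta/2$, the claim follows.

Take holomorphic coordinates on $X$ centred at $x$. Let $y_m\in\Omega\cap B_m$ be a point on the inner normal at $x$ in these coordinates, at a distance $t_m$ comparable to $e^{-(b+\beta)m}$. We now distinguish two cases.

\begin{case}When $\chi\leq0$.
\end{case}
Take $\beta=\gamma/2$, with $\gamma$ as in Lemma \ref{repel}. By (\ref{shadow}), for large $m$ the points $y_m,\dots,f^m(y_m)$ are so close to $M$ that they avoid $L$. Hence $|\rho(y_m)|\leq Ce^{-\gamma m}$. But $|\rho(y_m)|$ is comparable to $e^{-\gamma m/2}$. This is a contradiction.

\begin{case}When $\chi>0$.
\end{case}
Take $\beta=\chi/2$. In our coordinates, $\Omega$ contains a ball tangent to $M$ at $x$. So for each unit vector $v\in H_x$, it contains the disc with centre $y_m$, direction $v$ and radius $c\,t_m^{1/2}$. The maps $f^m$ are uniformly bounded, so Cauchy's inequality gives
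$$|df^m_{y_m}v|\leq Ct_m^{-1/2}\leq C'e^{3\chi m/4}.$$
As vectors of $\C^N$, the coordinate vectors $v$ at $x$ and at $y_m$ differ by $O(t_m)$. Thus (\ref{shadow}) gives $|df^m_xv|\leq C''e^{3\chi m/4}$. Therefore $\chi_H\leq3\chi/4$.

With respect to $TX|_M=H\oplus H^\perp$, the map $df$ is triangular, and it acts on the quotient by $\lambda$. Expanding the product, we get
$$\|df^m_x\|\leq\|df^m|_{H_x}\|+C\lambda_m(x)+C\sum_{j<m}\lambda_j(x)\,\bigl\|df^{m-j-1}|_{H_{f^{j+1}(x)}}\bigr\| .$$
By (\ref{nonpos}) and Birkhoff's theorem, $\lambda_j(x)\leq e^{o(m)}$ uniformly for $j\leq m$. Applying Lemma \ref{tempered} to $H$, we obtain $\chi\leq3\chi/4$. This is again a contradiction.
\end{proof}

\section{Non-escaping maps and singular domains}\label{s-gen}

In this section we finish the proof of Theorem \ref{main}. The main step is the following:

\begin{thm}\label{non-escaping}
Suppose that $f$ is not an automorphism and that some orbit of $f$ has a limit point in $\Omega$. Then $\Omega$ is biholomorphic to a Heisenberg cone and $f$ is a dilation.
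\end{thm}

We keep these hypotheses until the end of its proof. We use the following consequence of the open mapping theorem: holomorphic functions on $\Omega$ extend locally to $\C^N$ with control of the sup norm. Thus their Lipschitz constants on a compact set are bounded by a multiple of their sup norms on a larger compact set.

The first two lemmas adapt the iteration theory of Ca\l ka \cite{calka}, Bedford \cite{bedford} and Abate \cite{abate} to our situation.

\begin{lem}\label{compact}
For every compact set $K\subset\Omega$, the union $\bigcup_kf^k(K)$ is relatively compact in $\Omega$.
\end{lem}

\begin{proof}
The distance $d(x,y)=\sup_{k\geq0}|f^k(x)-f^k(y)|$ defines the topology of $\Omega$, and $f$ does not increase it. Let $f^{k_j}(x)\to y\in\Omega$ with $k_j$ strictly increasing. Then $f^{k_{j+1}-k_j}(y)\to y$. It follows that $f$ preserves distances on the orbit of $y$.

Choose $\ep>0$ so that the $d$-ball of radius $\ep$ about $y$ is relatively compact. The set $I=\{k\geq1\mid d(f^k(y),y)<\ep\}$ is infinite. Choose a finite subset $I_0\subset I$ such that for each $k\in I$ there is $i\in I_0$ with $d(f^k(y),f^i(y))<\ep$. If $k>\max I_0$, then $k-i\in I$. So the gaps of $I$ are bounded, and the orbit of $y$ is relatively compact.

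If the lemma failed, then some sequence of iterates would converge to a map $h:\Omega\to\overline\Omega$ with $h(y)\in\Omega$ and $h(K)\cap M\neq\emptyset$. This contradicts the maximum principle for $\psi\circ h$.
\end{proof}

\begin{lem}\label{retraction}
There are a sequence $m_j\to\infty$ and a holomorphic map $r:\Omega\to\Omega$ of rank less than $n$ such that $f^{m_j}\to r$ locally uniformly. Moreover, on each compact set we have
\begin{equation}\label{contract}
|f^k-r\circ f^k|=|f^k-f^k\circ r|\leq Ce^{-ck}
\end{equation}
for some $C,c>0$.
\end{lem}

\begin{proof}
By Lemma \ref{compact} and Montel's theorem, the limits of subsequences of $(f^k)$ form a non-empty compact semigroup of self-maps of $\Omega$. It therefore contains an idempotent $r=\lim f^{m_j}$, and $r$ commutes with $f$.

If $r$ had rank $n$ somewhere on $\Omega_{\reg}$, then it would be the identity on an open set, hence everywhere. Then $f$ would be injective, which we excluded.

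Let $K$ be compact. By Lemma \ref{compact} we may assume $f(K)\subset K$, and then $r(K)\subset K$. The maps $h_j=f^{m_j}-f^{m_j}\circ r:\Omega\to\C^N$ tend to zero locally uniformly, and $h_j\circ r=0$. Fix $j$ such that $h_j$ is $\frac12$-Lipschitz on $K$, and put $m=m_j$. For $x\in K$ we have
$$|f^m(x)-r(f^m(x))|=|h_j(x)-h_j(r(x))|\leq\tfrac12|x-r(x)|.$$
Iterating this inequality gives (\ref{contract}).
\end{proof}

By Lemma \ref{retraction}, the Jacobians of the iterates decay exponentially inside $\Omega$. We compare this with their size on $U$. Since $\Omega$ need not have a plurisubharmonic defining function, the Hopf lemma gives no uniform lower bound for $\lambda_k$. The following bound on average is enough.

\begin{lem}\label{average}
Let $\Delta$ be the unit disc. Let $\varphi:\overline\Delta\to\overline\Omega\cap X_{\reg}$ be a smooth map, holomorphic on $\Delta$, with $\varphi(\Delta)\subset\Omega$ and $\varphi(\partial\Delta)\subset M$. Put
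$$\Lambda_k=\frac1{2\pi}\int_0^{2\pi}\log\lambda_k(\varphi(e^{is}))\,ds .$$
Then $\liminf_{k\to\infty}\Lambda_k/k\geq0$.
\end{lem}

\begin{proof}
Fix $0<\ep<1$, and put $g=f^k\circ\varphi$. For $t>0$, let $P(t)$ and $E(t)$ be the averages of $u\circ g$ and $|g|^2$ over the circle of radius $e^{-t}$. All constants below are independent of $k$.

We pull back (\ref{oka}) by $g$. The resulting inequality also holds over the singular points, by continuity. Averaging it in the coordinate $-t+is$ and using the Cauchy--Schwarz inequality, we get
$$P''+C_\ep E''\geq(1-\ep)(P')^2 .$$
The functions $E$ and $Q=P+C_\ep E$ are convex and have finite limits as $t\to\infty$. So $p=-Q'$ and $b=-C_\ep E'$ are non-negative and non-increasing, and
$$-p'\geq(1-\ep)(p-b)^2 .$$
We claim that
\begin{equation}\label{riccati}
p(t)\leq b(\ep t)+\frac1{(1-\ep)^2\,t}.
\end{equation}
Indeed, fix $t$ with $p(t)>b(\ep t)$. On the interval $[\ep t,t]$, the function $w=p-b(\ep t)$ satisfies $0<w\leq p-b$. Hence $(1/w)'\geq1-\ep$ there, and $1/w(t)\geq(1-\ep)^2t$. This proves (\ref{riccati}).

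The function $E$ is uniformly bounded, so $\int_0^1b(\ep t)\,dt$ is bounded. The value $Q(1)$ is bounded by Lemma \ref{compact}. Integrating (\ref{riccati}), we obtain
\begin{equation}\label{upper}
P(t)\leq(1-\ep)^{-2}\log(1/t)+C'_\ep\qquad(0<t\leq1).
\end{equation}

Recall that $f$ is the restriction of a smooth compactly supported self-map of $\C^N$, and that $\lambda>0$. So there is $A>1$, independent of $\ep$, such that $\|\rho\circ g\|_{C^2}\leq CA^k$ and $\lambda_k\geq A^{-k}$. For $t=A^{-2k}$, Taylor's formula gives
$$-\rho(g(e^{-t+is}))\leq C\lambda_k(\varphi(e^{is}))\,t+CA^kt^2\leq2C\lambda_k(\varphi(e^{is}))\,t .$$
Thus $P(t)\geq\log(1/t)-\Lambda_k-\log2C$. Together with (\ref{upper}), this gives
$$\Lambda_k\geq-\bigl((1-\ep)^{-2}-1\bigr)\,2k\log A-C''_\ep .$$
Since $\ep$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{vertex}
The map $r$ of Lemma \ref{retraction} is constant, and its value is a singular point of $\Omega$.
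\end{prop}

\begin{proof}
Take $p\in U$. Choose coordinates $\zeta$ on a small ball $B\subset X_{\reg}$ centred at $p$ such that $M\cap B$ is strongly convex, $\Omega\cap B$ is convex, and $\operatorname{Re}\zeta_n\leq-c|\zeta|^2$ on $\Omega\cap B$. For small $s>0$, the cap
$$D=\{\zeta\in\Omega\cap B\mid\operatorname{Re}\zeta_n>-s\}$$
is relatively compact in $B$, and $\overline D\cap M\subset U$.

Let $E_k\subset D$ be the finite set of points which $f^k$ sends to singular points. We first show that $f^k$ is unramified on $D\setminus E_k$. Otherwise the closure in $D$ of its ramification divisor is a non-empty hypersurface $Z$, by the Remmert--Stein theorem. By Lemma \ref{hopf}, $Z$ does not accumulate at $M$. So $\operatorname{Re}\zeta_n$ attains its maximum on $Z$, and $\zeta_n$ is constant on a component of $Z$. This component is then a compact analytic subset of $B$ of positive dimension, which is impossible.

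Now suppose that the proposition fails. Since $\Omega$ has only finitely many singular points, there is $x\in D$ such that $r(x)$ is a regular point. By Cartan's Theorem A, there are $n$ holomorphic vector fields on $X$ which are independent at $r(x)$. Their exterior product $\tau$ is an anticanonical section on $X_{\reg}$ with $\tau(r(x))\neq0$. On $D\setminus E_k$ we can pull it back:
$$(f^k)^*\tau=\tau_k\,\frac{\partial}{\partial\zeta_1}\wedge\dots\wedge\frac{\partial}{\partial\zeta_n}.$$
The function $\tau_k$ extends holomorphically to $D$ by Hartogs' theorem. It is continuous up to $\overline D\cap M$, where (\ref{jac}) gives $|\tau_k|\leq C\lambda_k^{-(n+1)/2}$.

The complex line through $x$ in the direction of $\zeta_1$ meets $D$ in a convex planar domain with smooth boundary contained in $U$. Let $\varphi$ be a Riemann map onto it with $\varphi(0)=x$. Since $\log|\tau_k\circ\varphi|$ is subharmonic, Lemma \ref{average} gives
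\begin{equation}\label{subexp}
\log|\tau_k(x)|\leq C-\tfrac{n+1}2\Lambda_k\leq o(k).
\end{equation}

On the other hand, take a unit vector $v\in\ker dr_x$. By (\ref{contract}) and Cauchy's inequality, $|df^k_xv|\leq Ce^{-ck}$, while $\|df^k_x\|$ is bounded. For $k=m_j$ with $j$ large, the point $f^k(x)$ is regular and $|\tau(f^k(x))|$ is bounded below. For these $k$ we obtain
$$|\tau_k(x)|\geq\frac{c'}{|\det df^k_x|}\geq c''e^{ck}.$$
This contradicts (\ref{subexp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{non-escaping}]
By Proposition \ref{vertex} and (\ref{contract}), the sequence $f^k$ converges locally uniformly to a point of $\Omega$. By Theorem \ref{att-thm}, condition (\ref{expanding}) holds. We conclude by Theorem \ref{exp-thm}.
\end{proof}

Finally we treat condition (i) of Theorem \ref{main}. As in \cite{bh}, the point is that a sufficiently bad singular locus is totally invariant.

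\begin{thm}\label{singular}
Suppose that some germ $(\Omega,x)$ is not the image of $(\C^n,0)$ under a finite holomorphic map. Then either $f$ is an automorphism, or $\Omega$ is biholomorphic to a Heisenberg cone and $f$ is a dilation.
\end{thm}

\begin{proof}
Let $\Sigma$ be the set of all such points $x$. It is finite and non-empty. Each germ $f:(\Omega,y)\to(\Omega,f(y))$ is finite and surjective, so $f^{-1}(\Sigma)\subset\Sigma$. Since $f$ is surjective, $\Sigma$ contains an infinite backward orbit, and hence a periodic point. Now Theorem \ref{non-escaping} applies.
\end{proof}

\begin{cor}\label{cor}
Suppose that $\Omega$ has a singularity which is not log terminal or not analytically $\mathbb Q$-factorial, and that $f$ is not an automorphism. Then $M$ is strictly pseudoconvex and spherical. Moreover $\Omega$ has exactly one singular point, this point is log canonical and not log terminal, and $f$ is \'etale outside it.
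\end{cor}

\begin{proof}
A normal germ which is a finite image of a smooth germ is $\mathbb Q$-factorial, by taking norms. It is then log terminal by the ramification formula (cf.~\cite[Lemma 5.16 and Proposition 5.20]{km}). So the statement follows from Theorem \ref{singular}, the proof of Theorem \ref{exp-thm}, and Remark \ref{cone-rem}.
\end{proof}

\end{document}
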